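# Lamperti's problem in higher dimensions: exact asymptotics for return times, exit times from cones and invariant measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov chain in $\mathbb R^d$ whose drift at $x$ is asymptotically $b(x/|x|)/|x|$ and whose jump covariance is asymptotically $a(x/|x|)$. We classify its recurrence. We find the exact tails of its return times, of its exit times from cones and of its invariant measure, and we prove functional and local limit theorems. Regular variation requires no rate of convergence of the drift or covariance. A Dini rate gives pure power laws.

## 1. Introduction

Lamperti [11] classified one-dimensional chains with drift of order $1/x$. Denisov, Korshunov and Wachtel [3] found exact asymptotics for their invariant measures and return-time tails. They assume that the ratio of drift to second moment is a smooth monotone function up to an integrable error. Their method uses an explicit scale function, which is unavailable when $d\ge2$. The best further results known to me are the following.

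* **Recurrence.** The available criteria for $d\ge 2$ apply one-dimensional theory to $|X_n|$. See [11], and [9], where the drift is zero and the limiting radial and total variances do not depend on direction.
* **Cones, with drift $O(1/|x|)$.** MacPhee, Menshikov and Wade proved that exit times are finite [13]. For convex planar wedges and bounded jumps, they proved that a critical moment exponent exists, without identifying it [14]. They single out the tail of the exit time as the natural next open problem [13, §2.4].
* **Cones, with a Brownian limit.** Denisov and Wachtel [4, 5] obtained exact exit-time tails for random walks. Their weakest moment conditions [6] require a star-like cone of exponent $p\ge1$ whose harmonic function vanishes linearly at the boundary. Weyl chambers are treated in [2]. Denisov and Zhang [7] extended the tail asymptotics to chains with exactly zero drift and identity covariance. They leave more general diffusion limits as a further problem.
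* **Local theorems.** Even for $d=1$, asymptotics of $P(X_n=y)$ and $P(\tau=n)$ with a critical drift were known only for nearest-neighbour chains [1]. See the remarks in [12] and the comments to Chapter 8 of [3].

This paper treats arbitrary Hölder angular profiles $a$ and $b$, in every dimension, in the whole space and in a class of cones containing all Lipschitz cones. Special cases are new for random walks and for $d=1$.

The main step is a system of linear inequalities between consecutive spatial scales (Section 5). Several ingredients have classical sources:

* the angular corrector comes from Khasminskii [17];
* approximate harmonic functions are used as in [3, 4];
* Section 5 is related to the Poincaré–Perron theorem and to Lawler's separation lemmas [18];
* Section 8 uses a discrete parametrix, cf. [19].

## 2. Results

Let $X$ be a Markov chain with kernel $P$ on a Borel set $S\subset\mathbb R^d$, and let $\xi(x)$ be its jump from $x$. Write $\hat x=x/|x|$, $B_r=\{|x|<r\}$, and $\mathbb S$ for the unit sphere. We take $d\ge2$. Everything also holds for $d=1$ if $S\subset[0,\infty)$, $\mathbb S=\{1\}$, and $\mathbb R^d\setminus\{0\}$ is read as $(0,\infty)$.

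Throughout we assume:

**(A1)** All $|\xi(x)|$ are stochastically dominated by one variable $\Xi\ge1$ with $E\Xi^2<\infty$.

**(A2)** There are Hölder continuous functions $a$ and $b$ on $\mathbb S$, with $a$ symmetric positive definite, such that
$$\varepsilon(r):=\sup_{x\in S,\,|x|\ge r}\Big(\big||x|E\xi(x)-b(\hat x)\big|+\big\|E\,\xi(x)\xi(x)^{\top}-a(\hat x)\big\|\Big)\to0 .$$

Let $Y$ be the diffusion with generator
$$L=\tfrac12\sum a_{ij}(\hat y)\partial_i\partial_j+|y|^{-1}b(\hat y)\cdot\nabla .$$
It has Brownian scaling. On functions of $\hat y$, the operator $|y|^2L$ is an elliptic operator on $\mathbb S$. Let $\varrho$ be its invariant probability measure, which has full support. Put
$$\gamma=\int_{\mathbb S}\Big(\theta\cdot b(\theta)+\tfrac12\operatorname{tr}a(\theta)-\theta\cdot a(\theta)\theta\Big)\varrho(d\theta).$$
The integrand equals $|y|^2L\log|y|$.

**Domains.** Let $\Sigma\subset\mathbb S$ be nonempty, open and connected, and let $K=\{r\theta:r>0,\ \theta\in\Sigma\}$. We consider two cases.

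**(F)** $K=\mathbb R^d\setminus\{0\}$ and $\gamma<0$.

**(C)** $\Sigma\ne\mathbb S$, and for some $c_0>0$ every ball $B(z,s)$ with $z\in\partial K$ contains a closed ball of radius $c_0s$ disjoint from $\bar K$.

In both cases there is a unique $p>0$ for which $Lu=0$ has a positive solution in $K$ that is homogeneous of degree $p$ and vanishes on $\partial K$ (Lemma 5). We normalise $u$ as in that lemma and set $u=0$ outside $K$.

Let $D$ be a Borel set differing from $K$ by a bounded set. Define
$$\tau=\min\{n\ge1:X_n\notin D\},\qquad T_R=\min\{n\ge0:|X_n|\ge R\},\qquad G(x,\cdot)=E_x\sum_{0\le n<\tau}1\{X_n\in\cdot\}.$$
Whenever $\tau$ is involved we exclude traps:

**(A3)** $\sup_xG(x,B_r)<\infty$ for every $r$.

This holds for random walks in case (C), and for irreducible chains on a locally finite $S\not\subset D$. In case (F) it holds automatically if $D=B_r^c$ with $r$ large (Lemma 2).

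An initial law is *admissible* if it has bounded support and there is a compact $\Sigma'\subset\Sigma$ such that, for every $R$, the chain can reach $\{|x|>R,\ \hat x\in\Sigma'\}$ before $\tau$. For a given initial law put
$$h(R)=P(T_R<\tau),\qquad G=E\,G(X_0,\cdot).$$

**Moment and rate conditions.** The asymptotic theorems use either (M) or (D).

**(M)** $E\Xi^q<\infty$ for some $q\ge2$ with $q>p$. This is automatic if $p<2$.

**(D₀)** $\int_1^\infty\varepsilon(r)\,dr/r<\infty$ and $E\Xi^2\log\Xi<\infty$.

**(D)** Condition (D₀) holds and $E\Xi^p<\infty$.

**Theorem 1 (classification).** Let $\tau_r=\min\{n\ge1:|X_n|<r\}$. When $\gamma<0$, let $p$ be the exponent of case (F).

1. If $\gamma>0$, then $P_x(\tau_r<\infty)\to0$ as $|x|\to\infty$, for every $r$.
2. If $\gamma<0$, or if $\gamma=0$ and (D₀) holds, then $P_x(\tau_r<\infty)=1$ for all $x$ and all large $r$.
3. If $\gamma<0$ and $p>2$, then $E_x\tau_r<\infty$ for all $x$ and all large $r$.
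4. In each of the following cases $E_x\tau_r=\infty$ for every $r$ and all large $|x|$: when $\gamma=0$; when $\gamma<0$ and $p<2$; when $\gamma<0$, $p=2$ and (D₀) holds.

Thus the classification is complete under (D₀). For example, take $d=2$, $a=I$ and $b(\theta)=ce_1-c'\theta$. Then $\varrho$ has density proportional to $e^{2c\theta_1}$, and $\gamma=cI_1(2c)/I_0(2c)-c'$, where $I_0,I_1$ are modified Bessel functions.

Let $\mathcal W$ be the space of continuous paths $w:[0,\zeta]\to\mathbb R^d$ with finite lifetime $\zeta$. We metrise it by the Hausdorff distance between graphs. Convergence in $\mathcal W$ means convergence of lifetimes and uniform convergence of the stopped paths. Put $\|w\|=\max(\sqrt\zeta,\sup|w|)$. Let $X^R\in\mathcal W$ interpolate linearly the points $(n/R^2,X_n/R)$, $0\le n<\tau$.

**Theorem 2 (exact tails).** Assume (F) or (C), and (M) or (D). There are $c_*\in(0,\infty)$ and a $\sigma$-finite measure $\mathbf n$ on $\mathcal W$, depending only on $a,b,K$, such that the following hold for every admissible initial law.

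1. For a slowly varying function $\ell$,
$$h(R)=R^{-p}\ell(R),\qquad P(\tau>n)\sim c_*\,n^{-p/2}\ell(\sqrt n).$$
2. $E F(X^R)/h(R)\to\mathbf n(F)$ for every bounded continuous $F$ that vanishes when $\|w\|$ is small. In particular, given $\tau>n$, the path $X^{\sqrt n}$ converges in law to $\mathbf n(\,\cdot\mid\zeta>1)$.
3. Under (D), the limit $V(x)=\lim_{R\to\infty}E_x[u(X_{T_R});T_R<\tau]$ exists for all $x\in S$. It satisfies $V(x)=E_x[V(X_1);\tau>1]$, and $V(x)=u(x)+o(|x|^p)$ as $|x|\to\infty$ in $S\cap D$. Moreover, $\ell(R)\to EV(X_0)\in(0,\infty)$.

For a centred random walk with identity covariance, we obtain $P_x(\tau>n)\sim c_*V(x)n^{-p/2}$ in every cone satisfying (C) and for every $p>0$, under the moment conditions of [6]. When $p<2$, finite variance alone gives regular variation and the conditional invariance principle.

**Theorem 3 (Green measure and invariant measure).** Under the assumptions of Theorem 2,
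$$\frac{G(R\,\cdot)}{R^2h(R)}\to g=r^{1-p}dr\,\sigma(d\theta)\qquad\text{vaguely on }\mathbb R^d\setminus\{0\}.$$
Here $\sigma$ is a finite nonzero measure on $\Sigma$ depending only on $a,b,K$. If $p>2$, then also
$$G(|x|>R)\sim\frac{\sigma(\Sigma)}{p-2}R^{2-p}\ell(R).$$
In case (F), let $\pi$ be an invariant measure that is finite on bounded sets and has unbounded support. Then the same conclusions hold for $\pi$, with a slowly varying $\ell$ that has a positive finite limit under (D).

For local results we need control of the jump laws themselves.

**(L)** $S=\mathbb Z^d$ (or $\mathbb Z_+$ if $d=1$). There are laws $\mu_\theta$, $\theta\in\mathbb S$, on $\mathbb Z^d$, none supported on a coset of a proper subgroup, such that
$$\mu_\theta\le\Upsilon,\qquad|\mu_\theta-\mu_{\theta'}|\le|\theta-\theta'|^\alpha\Upsilon,\qquad|P(x,x+\cdot)-\mu_{\hat x}|\le\varepsilon_1(|x|)\Upsilon .$$
Here $\alpha>0$, $\Upsilon(v)=C(1+|v|)^{-d-q}$ with $q>\max(2,p)$, and $\varepsilon_1$ is bounded with $\varepsilon_1(r)=o(1/\log r)$. The direction $\hat 0$ is arbitrary.

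Condition (L) implies (M).

**Theorem 4 (local asymptotics).** Assume (L), and (F) or (C), and let the initial law be admissible.

1. The law $\mathbf n(w(1)\in\cdot\mid\zeta>1)$ has a continuous density $\Psi$ on $K$. Uniformly for $y/\sqrt n$ in compact subsets of $K$,
$$n^{d/2}P(X_n=y\mid\tau>n)=\Psi(y/\sqrt n)+o(1).$$
2. The measure $\sigma$ has a positive continuous density $\psi$. Uniformly for $\hat y$ in compact subsets of $\Sigma$,
$$G(y)\sim\psi(\hat y)\,|y|^{2-d-p}\,\ell(|y|).$$
In case (F) the same holds for the invariant measures of Theorem 3.
3. In case (F), $\;P(\tau=n)\sim\dfrac p{2n}P(\tau>n)$.

Without a rate of convergence, the factor $\ell$ cannot be omitted even when $d=1$ [3]. Under (M) alone we give no formula for $\ell$, and it may depend on the initial law. Drifts decaying more slowly than $1/|x|$ are not considered.

## 3. Preliminary estimates

Constants $c,C$ may change from line to line. The exponent $\alpha\in(0,1)$ is small and is decreased finitely many times. We use standard elliptic theory [10], standard diffusion theory [8, 15], and Potter's bounds [16].

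For $Y$, let $\zeta$ be the exit time from $K$ and let $T_R$ be the hitting time of $\{|y|\ge R\}$. Put $\delta(x)=\operatorname{dist}(x,K^c)\le|x|$. Fix $r_0\ge1$ with $D\triangle K\subset B_{r_0}$. For $s\ge1$ let
$$\omega(s)=\varepsilon(s)+E[\Xi^2\min(1,\Xi/s)^\alpha].$$
Then $\omega$ decreases to $0$ and $\omega(s)\ge s^{-\alpha}$. Under (D₀), $\sum_j\omega(2^j)<\infty$.

**Lemma 1.** Let $x\in S$ and $1\le s\le|x|/2$. Suppose $s|\nabla F|+s^2|D^2F|+s^{2+\alpha}[D^2F]_\alpha\le N$ on $\bar B(x,s)$. Then, with $\xi=\xi(x)$,
$$\big|E[F(x+\xi)-F(x);|\xi|\le s]-LF(x)\big|\le CNs^{-2}\omega(s).$$

*Proof.* Let $\Pi=\xi\cdot\nabla F(x)+\frac12\xi\cdot D^2F(x)\xi$. By (A2), $|E\Pi-LF(x)|\le CNs^{-2}\varepsilon(s)$. On $\{|\xi|\le s\}$ the Taylor remainder is at most $CN(|\xi|/s)^{2+\alpha}$. On $\{|\xi|>s\}$ we have $|\Pi|\le CN|\xi|^2/s^2$. Now use (A1). ∎

Let $f$ be a Hölder function on $\mathbb S$ with $\int f\,d\varrho=\gamma$. By the Fredholm alternative on $\mathbb S$, there is $\Lambda_0\in C^{2,\alpha}(\mathbb S)$ such that $\Lambda(y)=\log|y|+\Lambda_0(\hat y)$ satisfies $L\Lambda=|y|^{-2}f(\hat y)$. For smooth $\Phi$,
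$$|y|^2L\Phi(\Lambda)=\Phi'(\Lambda)f(\hat y)+\tfrac12\Phi''(\Lambda)\,\Gamma,\qquad\Gamma=|y|^2\,\nabla\Lambda\cdot a\nabla\Lambda .\tag{1}$$
Since $y\cdot\nabla\Lambda=1$, we have $c\le\Gamma\le C$.

**Lemma 2.** There is $\kappa\in(0,1)$ such that, for $x\in S\cap D$ and $R\ge1$,
$$P_x(T_R<\tau)+R^{-2}G(x,B_R)\le C\big((1+|x|)/R\big)^\kappa .\tag{2}$$
Let $\mathcal O_R$ be the time spent in $B_R$ before $\tau$. For all $x\in S$,
$$E_x\mathcal O_R\le CR^2,\qquad P_x(\mathcal O_R\ge tR^2)\le Ce^{-ct}.\tag{3}$$
The same bounds hold for $Y$ and all $R>0$, with $|y|$ in place of $1+|x|$. In particular $\tau$ and $\zeta$ are a.s. finite.

*Proof.* In case (F) take $f\equiv\gamma<0$. In case (C) take $f=-1$ on $\bar\Sigma$, and adjust its mean on the nonempty open set $\mathbb S\setminus\bar\Sigma$.

For small $\kappa$, (1) shows that $F=e^{\kappa\Lambda}\asymp|y|^\kappa$ satisfies $LF\le-c|y|^{\kappa-2}$ on $K$. Apply Lemma 1 with $s=|x|/2$. Larger jumps contribute at most $CE[\Xi^\kappa;\Xi>|x|/2]=o(|x|^{\kappa-2})$. Hence there is $r_1$ such that, for $x\in S\cap D$,
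$$EF(x+\xi(x))-F(x)\le-c(1+|x|)^{\kappa-2}+C1\{|x|<r_1\}.$$
Dynkin's formula and (A3) give (2).

The strong Markov property at the first visit to $B_R\cap D$ gives the first bound in (3). Markov's inequality and iteration give the second.

For $Y$ use Itô's formula. The supermartingale $F(Y_{t\wedge\zeta})$ converges, so $Y$ is continuous at $\zeta$ even if it ends at the origin. ∎

In case (F), $r_1$ does not depend on $D$. If $D\cap B_{r_1}=\emptyset$, the proof does not use (A3), so (A3) follows from (3).

**Lemma 3.** For $s\ge1$,
$$\sup_xG(x,\{\delta\le s\})\le Cs^2.\tag{4}$$
In case (C), for $y\in\bar K\setminus\{0\}$ and $0<r\le|y|/2$,
$$P_y\big(Y\text{ leaves }B(y,r)\text{ before leaving }\bar K\big)\le C(\delta(y)/r)^\alpha.\tag{5}$$

*Proof.* In case (F), (4) is contained in (3).

In case (C), let $x\in\bar K$ with $\delta(x)\le s\le|x|/10$. Choose a ball $\bar B(z,c_0s)$ disjoint from $\bar K$ with $|z-x|\le2s$. For a large constant $M$, the function $F(y)=\exp(-M|y-z|^2/s^2)$ satisfies $LF\ge cs^{-2}$ on the shell $\{c_0s<|y-z|<3s\}$.

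By Lemma 1 and $P(\Xi>s)=o(s^{-2})$, the drift of $F(X_n)$ in the shell is also at least $cs^{-2}$ when $s$ is large. Since $0\le F\le1$, the exit time from the shell has mean at most $Cs^2$. The exit is into the inner ball with probability at least $e^{-4M}-e^{-9M}$. Therefore $P_x(\tau\le Cs^2)\ge c$.

By iteration, the expected time spent in $\{\delta\le s,\ |x|\ge10s\}$ before $\tau$ is at most $Cs^2$. Adding (3) for $B_{10s}$ proves (4) for large $s$, and hence for all $s\ge1$.

The same barrier works for $Y$ at every scale: with probability at least $c$, it leaves $\bar K$ before moving a distance $5s$. Apply this successively with $s=6^js_0$, where $s_0>\delta(y)$, as long as $6^{j+1}s_0\le r$. Letting $s_0\downarrow\delta(y)$ gives (5). ∎

For bounded Borel $f$, the function $y\mapsto E_y[f(Y_{T_\lambda});T_\lambda<\zeta]$ has the mean value property in $K\cap B_\lambda$. It is therefore a classical solution of $Lv=0$ there. By (2) and (5), it tends to zero at $\partial K\cap B_\lambda$.

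**Lemma 4.** Suppose $x_R\in S\cap D$ and $x_R/R\to y\in\bar K\setminus\{0\}$. Then $X^R$ under $P_{x_R}$ converges in law to $(Y_t)_{t\le\zeta}$ under $P_y$. Moreover, for $1<\lambda'<\lambda$ and bounded continuous $f$,
$$E_x\big[f(X_{T_{\lambda R}}/\lambda R);T_{\lambda R}<\tau\big]-E_{x/R}\big[f(Y_{T_\lambda}/\lambda);T_\lambda<\zeta\big]\to0\tag{6}$$
uniformly over $x\in S\cap D$ with $R\le|x|\le\lambda'R$.

*Proof.* Conditions (A1) and (A2) give convergence of the rescaled drift and covariance, and the Lindeberg condition, away from the origin. The martingale problem for $L$ is well posed there. So the unkilled rescaled chain converges to $Y$ up to the exit from any annulus $\{\epsilon<|y|<1/\epsilon\}$ [8, §7.4].

By (5), $Y$ leaves $\bar K$ immediately after hitting $\partial K\setminus\{0\}$. Hence the killed paths also converge up to that exit.

By (2), the outer sphere is reached before killing with probability $O(\epsilon^\kappa)$. After the inner ball is reached, the rest of the path has $\|w\|\le\sqrt\epsilon$ except with probability $O(\epsilon^{\kappa/2})$. Both statements also hold for $Y$. Letting $\epsilon\to0$ proves the first assertion.

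Next, $v(y)=P_y(\max_{t\le\zeta}|Y_t|=1)$ is a nonnegative solution of $Lv=0$ in the connected set $K\cap B_1$. If $v\not\equiv0$, then $v>0$ everywhere. By scaling, the maximum would then have an atom at every $\lambda>|y|$, which is impossible. So $v\equiv0$.

Also, $Y$ crosses a sphere immediately on hitting it. Thus the path functional in (6) is a.s. continuous. The limit in (6) is continuous in the starting point, so uniformity follows by compactness. ∎

## 4. The exponent $p$

**Lemma 5.** There are $p,\beta>0$, a probability measure $\nu$ on $\Sigma$, and a positive $p$-homogeneous solution $u$ of $Lu=0$ in $K$ with $\nu(u)=1$, such that the following hold. For bounded Borel $f$, and $y\in K$ with $|y|\le\lambda$,
$$\big|\lambda^pE_y[f(Y_{T_\lambda}/\lambda);T_\lambda<\zeta]-\nu(f)u(y)\big|\le C\|f\|_\infty|y|^p(|y|/\lambda)^\beta.\tag{7}$$
For $\lambda\ge1$,
$$E_\nu[f(Y_{T_\lambda}/\lambda);T_\lambda<\zeta]=\lambda^{-p}\nu(f).\tag{8}$$
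For all $y$,
$$u(y)\le C|y|^{p-\alpha}\delta(y)^\alpha.\tag{9}$$
Every positive solution that is homogeneous of positive degree and vanishes on $\partial K$ is a multiple of $u$.

*Proof.* For $\theta\in\Sigma$ put $Q_\lambda f(\theta)=E_\theta[f(Y_{T_\lambda}/\lambda);T_\lambda<\zeta]$. Scaling gives $Q_\lambda Q_{\lambda'}=Q_{\lambda\lambda'}$.

By interior estimates and (5), $Q_2$ maps bounded Borel functions compactly into $C_0(\Sigma)$. By the support theorem, each measure $Q_2(\theta,\cdot)$ has full support. So $Q_2f\ge c_ff$ for continuous, compactly supported $f\ge0$, and the spectral radius $r$ of $Q_2$ is positive.

The Krein–Rutman theorem gives an eigenfunction $\phi\ge0$ and an eigenmeasure $\nu\ge0$ for $r$. By full support of the kernel, $\phi>0$ and $\nu$ has full support. Normalise $\nu(1)=\nu(\phi)=1$.

Suppose $Q_2f=zf$ with $f\ne0$ and $|z|=r$. Then $r|f|\le Q_2|f|$, and integration against $\nu$ forces equality. So $f$ has constant argument and $z=r$. Applying this to $f-\nu(f)\phi$ shows that $f=\nu(f)\phi$. There is no Jordan block, since $(Q_2-r)f=\phi$ would give $\nu(\phi)=0$. By compactness, the rest of the spectrum lies in a smaller disc. Hence $r^{-k}Q_2^k\to\phi\otimes\nu$ exponentially fast in norm.

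Each $Q_\lambda$ commutes with $Q_2$, so it multiplies $\phi$ and $\nu$ by the same scalar. This scalar is multiplicative in $\lambda$ and at most $1$, so it equals $\lambda^{-p}$ for some $p\geq0$. By (2), $p\ge\kappa>0$.

Put $u(y)=|y|^p\phi(\hat y)$. Then (7) and (8) follow by scaling. Since $u(y)=E_y[u(Y_{T_\lambda});T_\lambda<\zeta]$, we have $Lu=0$, and (9) follows from (5).

Finally, let $\tilde u$ be a positive solution of degree $\tilde p>0$ that vanishes on $\partial K$. Optional stopping gives $Q_2\tilde u=2^{-\tilde p}\tilde u$ on $\Sigma$. Integrating against $\nu$ gives $\tilde p=p$, so $\tilde u$ is a multiple of $u$. ∎

From now on take $\alpha\le p$, and also $\alpha\le p-2$ if $p>2$.

## 5. From one scale to the next

Assume $E\Xi^p<\infty$, which holds under both (M) and (D). Define
$$H(R)=R^ph(R),\qquad W(R)=E[u(X_{T_R});T_R<\tau],$$
$$t(R)=E[T_R\wedge\tau],\qquad J(R)=t(R)\,E[\Xi^p;\Xi>R].$$
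We say that the chain *starts within $R$* if $|X_0|<R$ a.s., or if $X_0=x\in D$ with $|x|=R$. In that case, summing over the time of the last jump gives
$$E\big[|X_{T_R}|^p;\,|X_{T_R}|>2R,\ T_R<\tau\big]\le2^pJ(R).\tag{10}$$

**Lemma 6.** For every large $A$ there are $R_*$, $C$ and a function $\eta(R)\to0$, independent of the initial law, with the following property. If $R\ge R_*$ and the chain starts within $R$, then
$$|W(R')-W(R)|\le\eta(R)H(R)\qquad(R\le R'\le AR),\tag{11}$$
$$H(AR)\le W(R)+\tfrac18H(R)+CJ(R),\tag{12}$$
$$t(AR)\le t(R)+CR^{2-p}H(R),\qquad W(R)\le C\big(H(R)+J(R)\big).\tag{13}$$
Under (D), $\sum_{k\ge0}\eta(A^kR)\to0$ as $R\to\infty$.

*Proof.* The two bounds in (13) follow from (3) and (10).

By (6) and (7), if $A$ and then $R_*$ are large, then
$$(AR)^pP_x(T_{AR}<\tau)\le u(x)+\tfrac18R^p\qquad(x\in S\cap D,\ R\le|x|\le2R).$$
Apply this at time $T_R$, and use (10) when $|X_{T_R}|>2R$. This gives (12).

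For (11), put $\Delta(x)=E_x[u(X_1);\tau>1]-u(x)$ for $x\in S\cap D$. If $\delta(x)<2r_0$, then (9) gives $|\Delta(x)|\le C(1+|x|)^{p-\alpha}$.

Otherwise put $s=\delta(x)/2$, so that $\bar B(x,s)\subset D$. By (9) and the interior Schauder estimate, Lemma 1 applies to $u$ with $N=C|x|^{p-\alpha}s^\alpha$. On $\{|\xi|>s\}$, (9) gives
$$u(x)+u(x+\xi)\le C\big(|x|^{p-\alpha}|\xi|^\alpha+|\xi|^p\big).$$
We have $E[\Xi^\alpha;\Xi>s]\le s^{\alpha-2}\omega(s)$ and $E[\Xi^p;\Xi>s]\le Cs^{p-2}\omega(s)$. For $p>2$, the second bound uses $\omega(s)\ge s^{-\alpha}\ge s^{2-p}$. Since $s\le|x|$, we obtain
$$|\Delta(x)|\le C|x|^{p-\alpha}s^{\alpha-2}\omega(s).$$

Now sum over the dyadic layers of $\delta$, using (4):
$$\sup_y\int_{B_{AR}\cap D}|\Delta(x)|\,G(y,dx)\le CR^{p-\alpha}\sum_{1\le2^j\le AR}2^{j\alpha}\omega(2^j)=:R^p\eta(R).$$
Dynkin's formula between $T_R$ and $T_{R'}\wedge\tau$ gives (11).

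Since $\omega\to0$, also $\eta\to0$. Finally,
$$\sum_k\eta(A^kR)\le C\sum_j\omega(2^j)\min\big(1,(2^j/R)^\alpha\big),$$
which tends to $0$ under (D). ∎

**Proposition 7.** Assume (M) or (D), and let the initial law be admissible. Then $h$ is regularly varying with index $-p$. The law $\nu_R$ of $X_{T_R}/R$ given $T_R<\tau$ converges weakly to $\nu$. Under (D), part 3 of Theorem 2 holds.

*Proof.* Fix a large $A$. Let $R_0$ be large and such that the chain starts within $R_0$. Put $R_k=A^kR_0$, $H_k=H(R_k)$ and $W_k=W(R_k)$. We first prove two statements:
$$\liminf_{R\to\infty}H(\lambda R)/H(R)\ge c\quad\text{for all }\lambda\ge1,\text{ with }c>0\text{ independent of }\lambda,\tag{14}$$
$$t(R)P(\Xi>\epsilon R)=o(h(R))\quad\text{for all }\epsilon>0.\tag{15}$$

*Step 1: proof of (14) and (15) under (M).* Take $A$ so large that $A^{p-q}\le1/8$, and put $Z_k=R_k^{p-q}t(R_k)$. By (13) and $q\ge2$,
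$$Z_{k+1}\le\tfrac18Z_k+C_1H_k,\qquad J(R_k)\le Z_k\,E[\Xi^q;\Xi>R_k].$$
Put $N_k=H_k+Z_k/(8C_1)$. If $R_0$ exceeds a constant that does not depend on the initial law, Lemma 6 gives
$$N_{k+1}\le W_k+\tfrac14N_k,\qquad|W_{k+1}-W_k|\le\eta(R_k)N_k.\tag{16}$$

These inequalities have the following invariance property.

> (∗) Let $0<c\le\frac14$ and $\eta(R_j)\le c/2$ for all $j\ge k$. If $W_k\ge cN_k$, then $W_j\ge cN_j$ for all $j\ge k$, and $W(R)\ge W_j/2$ for $R_j\le R\le R_{j+1}$.

Indeed, if $W_j\ge cN_j$, then (11) gives $W(R)\ge W_j/2$ on $[R_j,R_{j+1}]$. Hence
$$N_{j+1}\le\Big(1+\frac1{4c}\Big)W_j\le\frac{W_j}{2c}\le\frac{W_{j+1}}c.$$

First apply (∗) to a chain started at $y\in D$ with $\hat y\in\Sigma'$ and $|y|$ large, taking $R_0=|y|$. Here $Z_0=0$ and $W_0=u(\hat y)N_0$. So for this chain $W(R)\ge2^{-k}u(y)$ whenever $|y|\le R\le A^k|y|$.

An admissible chain reaches such points before $\tau$ with positive probability. By the Markov property, it satisfies $W_k\ge c\,2^{-k}$ for large $k$.

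If $W_k=o(N_k)$, then (16) would give $N_k=O(3^{-k})$, and hence $W_k=O(3^{-k})$. This is a contradiction. So $\limsup W_k/N_k>0$, and (∗) gives $W_k\ge cN_k$ for all large $k$.

By (13), $W_k\le CH_k+o(N_k)$. Thus $H_k\asymp N_k\asymp W_k$, and (16) gives $W_{k+1}/W_k\to1$. Since $h$ is monotone, $H(R)\asymp W_k$ on $[R_k,R_{k+1}]$. This proves (14). Also $Z_k\le CH_k$ gives $t(R)\le CR^qh(R)$, which proves (15).

*Step 2: proof of (14) and (15) under (D).* For the moment we do not assume admissibility. Put $I(R)=\int_1^{2R}r^{1-p}dr$. Checking the cases $p<2$, $p=2$ and $p>2$, the moment conditions give
$$I(R)\,E[\Xi^p;\Xi>\epsilon R]\to0\quad\text{for all }\epsilon>0.\tag{17}$$

Let $M_k=\max(R_0^p,H_0,\dots,H_k)$. By (3) and (13), $W_0\le CR_0^p$ and $t(R_k)\le CM_kI(R_k)$. For $R_0$ larger than a fixed constant, Lemma 6 and (17) give
$$H_{k+1}\le W_k+\tfrac12M_k,\qquad W_k\le W_0+\tfrac14M_k .$$
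Hence $M_k\le\max(R_0^p,4W_0)\le CR_0^p$ for all $k$. By (11), $W(R)$ converges, and
$$\sup_{R\ge R_0}|W(R)-W_0|\le CR_0^p\sum_k\eta(R_k).$$

So $V(x)$ exists for every $x$. Taking $R_0=|x|$ gives $V(x)=u(x)+o(|x|^p)$. It also gives $E_x[u(X_{T_R});T_R<\tau]\le C(1+|x|)^p$ for $x\in S\cap D$ and all large $R$. Dominated convergence now shows that $V(x)=E_x[V(X_1);\tau>1]$.

For an admissible law it follows that
$$\lim W(R)=EV(X_0)=E[V(X_n);\tau>n]>0.$$
Since $H$ is bounded, $t(R)\le CI(R)$, and $J(R)\to0$ by (17). Then (13) gives $H(R)\asymp1$. This proves (14), and (17) proves (15).

*Step 3: conclusion.* An overshoot above $(1+\epsilon)R$ requires a jump larger than $\epsilon R$. So (15) gives $\nu_R(|y|>1+\epsilon)\to0$.

Let $f$ be bounded and continuous with $\nu(f)=0$, and let $\lambda>2$. The strong Markov property, (6) and (7) give
$$\limsup_{R\to\infty}\frac{H(\lambda R)}{H(R)}\,|\nu_{\lambda R}(f)|\le C\|f\|_\infty\lambda^{-\beta}.$$
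By (14), $\limsup|\nu_R(f)|\le C\|f\|_\infty\lambda^{-\beta}$ for every $\lambda>2$. Hence $\nu_R\to\nu$.

Now (6) and (8) give $h(\lambda R)/h(R)\to\lambda^{-p}$ for every $\lambda>1$. Under (D), (10) and $J\to0$ give $W(R)/H(R)\to\nu(u)=1$. So $H(R)\to EV(X_0)$. ∎

Steps 1 and 2 also show that in case (F) every $x\in S$ of large modulus is admissible, because $W(R)>0$ for all $R\ge|x|$.

## 6. Proofs of Theorems 2 and 3

**The measure $\mathbf n$.** Let $\mathbf n_r$ be $r^{-p}$ times the law of $(Y_t)_{t\le\zeta}$ started at $r\theta$, where $\theta$ has law $\nu$. Let $s>r$. By (8), under $\mathbf n_r$ restricted to $\{T_s<\zeta\}$, the path after $T_s$ has distribution $\mathbf n_s$.

Apply Kolmogorov's extension theorem on each event $\{T_s<\zeta\}$, which has mass $s^{-p}$. This yields a $\sigma$-finite measure $\mathbf n$ on sequences of path segments. The segment with index $j\in\mathbb Z$ runs from $T_{2^j}$ to $T_{2^{j+1}}\wedge\zeta$.

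Fix an integer $m\ge p+1$. By (3), the duration of segment $j$ has $m$-th moment at most $C2^{j(2m-p)}$. By Minkowski's inequality, the durations are summable as $j\to-\infty$. So the segments join into a continuous path starting at $0$, and
$$\mathbf n\big((T_r\wedge\zeta)^m\big)\le Cr^{2m-p}.\tag{18}$$

The measure $\mathbf n$ is determined by the measures $\mathbf n_r$. Hence the scaling $w\mapsto\lambda^{-1}w(\lambda^2\cdot)$ maps $\mathbf n$ to $\lambda^{-p}\mathbf n$. By (18), $\mathbf n(\|w\|>r)\le Cr^{-p}$. Therefore $\mathbf n(\zeta>t)=c_*t^{-p/2}$ with $0<c_*<\infty$.

**Proof of Theorem 2.** The same dyadic decomposition, with (3) and Potter's bounds for $h$, gives
$$E(T_R\wedge\tau)^m\le CR^{2m}h(R).\tag{19}$$
In particular, $P(\|X^R\|>r)\le C_rh(R)$ for each $r>0$.

It suffices to prove part 2 for bounded Lipschitz $F$ vanishing on $\{\|w\|\le r\}$. Let $\epsilon$ be small. By (19) and Proposition 7, the event
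$$\{T_{\epsilon R}\wedge\tau>\epsilon R^2\}\cup\{T_{\epsilon R}<\tau,\ |X_{T_{\epsilon R}}|>2\epsilon R\}$$
has probability at most $(C\epsilon^{m-p}+o(1))h(R)$. Outside this event there are two cases.

* If $T_{\epsilon R}\ge\tau$, then $F(X^R)=0$.
* If $T_{\epsilon R}<\tau$, deleting the part before $T_{\epsilon R}$ moves $X^R$ by at most $5\epsilon$ and does not increase its size. So it changes $F$ by at most $C\epsilon1\{\|X^R\|>r\}$.

Let $\widetilde X^R$ be the path after this deletion. By the strong Markov property, Proposition 7 and Lemma 4,
$$E[F(\widetilde X^R);T_{\epsilon R}<\tau]/h(R)\to\mathbf n_\epsilon(F).$$
Thus $\limsup_R|EF(X^R)/h(R)-\mathbf n_\epsilon(F)|\le C\epsilon$. The same deletion argument, with (18), gives $|\mathbf n(F)-\mathbf n_\epsilon(F)|\le C\epsilon$. This proves the convergence in part 2.

The event $\{\tau>n\}$ says that $X^{\sqrt n}$ has lifetime at least $1$, and $\mathbf n(\zeta=1)=0$. This gives part 1 and the conditional limit. Part 3 was proved in Proposition 7. ∎

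**Proof of Theorem 3.** Define $g(f)=\mathbf n\big(\int_0^\zeta f(w(t))dt\big)$. By (3), $g$ is finite on compact subsets of $\mathbb R^d\setminus\{0\}$. By scaling, $g(\lambda\,\cdot)=\lambda^{2-p}g$. So $g$ has the stated form.

Let $f$ be continuous with compact support and vanish on $B_\epsilon$. Apply the strong Markov property at $T_{\epsilon R}$. Given $T_{\epsilon R}<\tau$, the sums $R^{-2}\sum_{n<\tau}f(X_n/R)$ converge in law, by Proposition 7 and Lemma 4. They are uniformly integrable by (3). This gives the vague convergence.

For the tail when $p>2$, sum over dyadic annuli. Use Potter's bounds and the following consequence of (3):
$$G(r\le|x|<2r)\le Cr^2h(r).\tag{20}$$

Now let $\pi$ be invariant. Take $D=B_r^c$ with $r$ large, and put $\pi'=\int_{B_r}\pi(dx)G(x,\cdot)$. Iterating $\pi=\pi P$ gives $\pi\ge\pi'$.

On $D$ we have $\pi'P=\pi'$. On $B_r$ we have $\pi'P\le\pi=\pi'$, and the masses agree because $\tau<\infty$ a.s. So $\pi-\pi'$ is invariant and does not charge $B_r$. Since $B_r$ is reached from every state, $\pi=\pi'$.

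Thus $\pi$ is a multiple of the Green measure of the initial law $\pi(\cdot\mid B_r)$. This law is admissible because $\pi$ has unbounded support. ∎

## 7. Proof of Theorem 1

Take $f\equiv\gamma$ in (1), and apply Lemma 1 with $s=|x|/2$.

**Part 1.** Let $X'$ be the chain with jumps $\xi(x)1\{|\xi(x)|\le|x|/2\}$. For small $\kappa>0$ and large $r$, the function $e^{-\kappa\Lambda}$ has drift at most $-c|x|^{-\kappa-2}$ under $X'$ outside $B_r$.

So $X'$ hits $B_r$ with probability at most $C(r/|x|)^\kappa$. Before hitting $B_r$, it spends expected time at most $Cs^2$ in $\{s\le|z|<2s\}$. Couple $X$ and $X'$ until the first suppressed jump. Then
$$P_x(\tau_r<\infty)\le C(r/|x|)^\kappa+C\sum_{j\ge0}(2^jr)^2P(\Xi>2^{j-1}r).$$
The sum tends to $0$ as $r\to\infty$. The left side increases with $r$, so the claim follows.

**Part 2.** For $\gamma<0$ use Lemma 2. For $\gamma=0$ take $F=\sqrt{\Lambda^+}$. By (1), $LF\le-c|x|^{-2}(\log|x|)^{-3/2}$ for large $|x|$.

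The error in Lemma 1 is at most $C|x|^{-2}(\log|x|)^{-1/2}\omega(|x|/2)$. By concavity of the square root, the large jumps contribute at most the same amount. Under (D₀), monotonicity and summability give $\omega(s)=o(1/\log s)$.

So outside a ball the drift of $F$ is negative, and bounded away from zero on bounded sets. Since $F\to\infty$, the supermartingale convergence theorem gives $\tau_r<\infty$ a.s.

**Part 3.** The function $F=u^{2/p}$ is homogeneous of degree $2$. Since $y\cdot\nabla u=pu$,
$$LF=\tfrac1p\big(\tfrac2p-1\big)u^{2/p-2}\,\nabla u\cdot a\nabla u\le-c.$$
By Lemma 1 and (A1), the drift of $F$ is at most $-c/2$ for large $|x|$. Foster's criterion applies.

**Part 4.** We may take $r$ large. For $\gamma<0$ apply Theorem 2 with $D=B_r^c$.

For $\gamma=0$, the Lipschitz function $F=e^\Lambda\asymp|x|$ satisfies $LF\ge c/|x|$. So $F(X_{n\wedge\tau_r})$ is a submartingale whose increments have bounded conditional absolute mean. If $E_x\tau_r<\infty$, optional stopping gives $F(x)\le Cr$. This fails for large $|x|$. ∎

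## 8. Proof of Theorem 4

Assume (L), and take $\alpha<q-2$. By (A2), $\mu_\theta$ has mean zero and covariance $a(\theta)$. This family is compact, aperiodic and uniformly square integrable. So Gnedenko's local limit theorem holds uniformly in $\theta$. In particular, $\mu_\theta^{*k}\le C(k+1)^{-d/2}$.

In this section $\nabla$ is the discrete gradient. We need the estimate
$$\sum_z\Big(1+\frac{|z|}{\sqrt{k+1}}\Big)|\nabla^i\mu_\theta^{*k}(z)|\le C(k+1)^{-i/2},\qquad i=0,1,2.\tag{21}$$

The case $i=0$ is clear. For $i=1$ we use the classical extraction of a Bernoulli part. Fix a basis vector $e$. There are $N$ and $c$ such that every $\mu_\theta^{*N}$ gives mass at least $c$ to each of two points differing by $e$.

So a sum of $k$ steps can be written as $U+Be$. Here $\mathcal N$ is binomial$(\lfloor k/N\rfloor,2c)$, and $B$ is binomial$(\mathcal N,\frac12)$ given $(U,\mathcal N)$. The symmetric binomial weights satisfy
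$$b_n(j)-b_n(j-1)=2b_{n+1}(j)\,\frac{n+1-2j}{n+1}.$$
By Cauchy–Schwarz, the sum in (21) is at most $C\big(E(\mathcal N+1)^{-1}\big)^{1/2}\le C(k+1)^{-1/2}$. For $i=2$, split the convolution into two halves.

### 8.1 An interior estimate

Fix a compact $\mathcal C\subset K$, and $c_1\in(0,\frac12]$ with $\delta\ge3c_1$ on $\mathcal C$. Fix a smooth function $\chi$ supported in $B_1$ with $0\le\chi\le1$ and $\chi(0)=1$. Write $\langle\cdot,\cdot\rangle$ for summation over $\mathbb Z^d$, and put
$$F_k^{y,r}(z)=\chi\big((z-y)/r\big)\,\mu_{\hat y}^{*k}(y-z).$$

**Lemma 8.** Let $R$ be large, $y_0/R\in\mathcal C$, and $U=B(y_0,2c_1R)$. Let $\rho_j\ge0$ be defined for $0\le n_0-j\le c_1^2R^2$. Suppose that $\rho_{j+1}=\rho_jP$ on $U$, and that
$$\sum_{z\in U}\rho_j(z)\le C_0R^d,\qquad\sum_{z\notin U}\rho_j(z)\Upsilon(z-y_0)\le C_0R^{-2}.\tag{22}$$
Then $\rho_{n_0}(y_0)\le C$. Moreover, for $r=c_1R/4$, $0<\epsilon\le1$ and $m=\lfloor\epsilon r^2\rfloor$,
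$$\big|\rho_{n_0}(y_0)-\langle\rho_{n_0-m},F^{y_0,r}_m\rangle\big|\le C\epsilon^{\alpha/2}+o(1).\tag{23}$$
The bounds are uniform in $y_0$ and $\rho$, and $o(1)$ refers to $R\to\infty$.

*Proof.* Let $M(s)$ be the maximum of $\rho_n(y)$ over $|y-y_0|\le s$ and $0\le n_0-n\le s^2$. Take $(n,y)$ in this cylinder. Take any $r\ge1$ with $s+2r\le c_1R$, and put $m=\lfloor\epsilon r^2\rfloor$ and $F_k=F_k^{y,r}$. Telescoping gives
$$\rho_n(y)-\langle\rho_{n-m},F_m\rangle=\sum_{k<m}\langle\rho_{n-k-1},PF_k-F_{k+1}\rangle .$$

*Far terms.* If $|z-y|>2r$, then $F_{k+1}(z)=0$ and $PF_k(z)\le C\Upsilon(z-y)$. By (22), these $z$ contribute at most $Cm(R^dr^{-d-q}+R^{-2})\le C\epsilon(R/r)^d$ in total.

*Near terms.* Let $\bar P$ be the random walk kernel with step law $\mu_{\hat y}$. Write $F_k=\chi_r\varphi_k$, where $\varphi_k(z)=\mu_{\hat y}^{*k}(y-z)$. Since $\bar P\varphi_k=\varphi_{k+1}$,
$$(\bar PF_k-F_{k+1})(z)=\varphi_k(z)(\bar P\chi_r-\chi_r)(z)+\sum_v\mu_{\hat y}(v)\big(\chi_r(z+v)-\chi_r(z)\big)\big(\varphi_k(z+v)-\varphi_k(z)\big).$$
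By (21) and $k+1\le r^2$, this has $\ell^1$ norm at most $Cr^{-1}(k+1)^{-1/2}$.

Next,
$$(P-\bar P)F_k(z)=E\xi(z)\cdot\nabla F_k(z)+\sum_v\big(P(z,z+v)-\mu_{\hat y}(v)\big)\big[F_k(z+v)-F_k(z)-v\cdot\nabla F_k(z)\big].$$
The bracket is a sum of $O(|v|^2)$ second differences of $F_k$ at points $z+v'$, where $|v'|\le C|v|$ and $v'$ does not depend on $z$. For $|z-y|\le2r$, its coefficient is at most
$$\big(o(1/\log R)+C(|z-y|/R)^\alpha\big)\Upsilon(v)$$
in absolute value. Also $|E\xi(z)|\le C/R$. By the product rule, $F_k$ satisfies (21), centred at $y$. Since $\sum|v|^{2+\alpha}\Upsilon(v)<\infty$, we get
$$\sum_{|z-y|\le2r}|PF_k-F_{k+1}|(z)\le\frac{o(1/\log R)}{k+1}+\frac{C(k+1)^{\alpha/2-1}}{R^\alpha}+\frac C{r\sqrt{k+1}} .$$

Summing over $k<m$ and adding the far terms gives
$$\big|\rho_n(y)-\langle\rho_{n-m},F_m\rangle\big|\le\big(C\epsilon^{\alpha/2}+o(1)\big)M(s+2r)+C\epsilon(R/r)^d.\tag{24}$$

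*Iteration.* We have $\langle\rho_{n-m},F_m\rangle\le CR^d(m+1)^{-d/2}$. Fixing a small $\epsilon$ in (24) therefore gives
$$M(s)\le2^{-d-1}M(s+2r)+C(R/r)^d.$$
This also holds for $0<r<1$, since $M\le C_0R^d$. Start from $s=c_1R/2$ and iterate with $r=2^{-i}c_1R/4$, $i\ge1$. This yields $M(c_1R/2)\le C$. Finally, (24) with $s=0$ gives (23). ∎

### 8.2 Parts 1 and 2

Take $R=\sqrt n$, $n_0=n$ and $\rho_j(z)=R^dP(X_j=z,\tau>j)/h(R)$. The total mass of $\rho_j$ is $O(R^d)$ by Theorem 2, so (22) holds.

Fix $\epsilon$. By Gnedenko's theorem and the weak convergence in Theorem 2,
$$\langle\rho_{n-m},F_m^{y,r}\rangle=\Psi_\epsilon(y/R)+o(1)$$
uniformly for $y/R\in\mathcal C$, with $\Psi_\epsilon$ continuous. By (23), the functions $\Psi_\epsilon$ are uniformly Cauchy on the interior of $\mathcal C$ as $\epsilon\to0$.

Since $\mathcal C$ is arbitrary, $\rho_n(R\,\cdot)$ converges locally uniformly on $K$ to a continuous function. This function must be the density of the weak limit. This proves part 1.

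For part 2, take $\rho_j=R^{d-2}G/h(R)$ for all $j$. It satisfies $\rho=\rho P$ on $U$. The first condition in (22) follows from (20). The second follows from (20) and Potter's bounds, because $q>\max(2,p)$:
$$\sum_{z\notin U}G(z)\Upsilon(z-y_0)\le C\sum_{i\ge0}4^ih(2^i)\max(2^i,R)^{-d-q}\le Ch(R)R^{-d}.$$
Repeat the preceding argument with Theorem 3 in place of Theorem 2. It gives locally uniform convergence to a continuous density of $g$. By scaling, this density is $\psi(\hat y)|y|^{2-d-p}$.

The nonzero measure $g$ is excessive for $Y$ killed on leaving $K$. In any smooth bounded connected subdomain of $K$, the killed diffusion has a positive continuous transition density. Hence $\psi>0$. Taking $R=|y|$ proves part 2. Invariant measures are multiples of Green measures, as shown in Section 6.

### 8.3 Part 3

We are in case (F), so $S\setminus D$ is finite. Put $\mathcal A_s=\{s\le|z|<2s\}$, and let $s\ge s_0$ with $s_0$ large. Lemma 8, applied to $s^dP_x(X_j=\cdot,\tau>j)$, gives
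$$P_x(X_j=z,\tau>j)\le Cs^{-d}\qquad(x\in S,\ z\in\mathcal A_s,\ j\ge s^2).\tag{25}$$

Let $e_s(z,k)=P_z(\tau=k;\ X_1,\dots,X_k\in B_s)$. Decomposing at the last visit to $B_s^c$ and using (3),
$$\sum_{z\in\mathcal A_s}G(z)\sum_{k>l}e_s(z,k)\le Ch(s)e^{-cl/s^2}.$$
By part 2, $G(z)\ge cs^{2-d}h(s)$ on $\mathcal A_s$. Hence
$$\sum_{z\in\mathcal A_s}\sum_{k>l}e_s(z,k)\le Cs^{d-2}e^{-cl/s^2}.\tag{26}$$

Let $R=\sqrt n$, let $r=\epsilon R$ with $\epsilon\le1/4$, and let $n\le n'\le2n$. Put
$$\mathcal I(n')=\sum_{1\le k\le n/2}\ \sum_{z\in\mathcal A_r}P(X_{n'-k}=z,\ \tau>n'-k)\,e_r(z,k).$$
The paths with $\tau=n'$ that are not counted in $\mathcal I(n')$ are of two kinds.

*(i) The last visit to $B_r^c$ is at a time $n'-k$ with $k\le n/2$, at a point outside $B_{2r}$.* The next step lands at a given point of $B_r$ with probability at most $Cr^{-d-q}$. Summing over the landing point and over $k$, these paths have probability at most $Ch(R)r^{-q}=o(h(R)/n)$.

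*(ii) The maximum $M^*=\max_{1\le k\le n/2}|X_{n'-k}|$ is less than $r$.* By (3), the case $M^*<2s_0$ has exponentially small probability. Otherwise $s\le M^*<2s$ for some $s=2^{-i}r\ge s_0$ with $i\ge1$. Decompose at the last visit to $\mathcal A_s$, at time $n'-k$ and position $z$.

* Suppose $k>n/4$. The Markov property at time $\lfloor n/4\rfloor$ and (25) bound the probability of this visit by $Ch(R)s^{-d}$. Then use (26) with $l=n/4$.
* Suppose $k\le n/4$. The chain is alive at time $n'-\lfloor n/2\rfloor$ and stays in $B_{2s}$ for the next $\lfloor n/8\rfloor$ steps. At least $s^2$ further steps precede the visit. By (3) and (25), this has probability at most $Ch(R)e^{-cn/s^2}s^{-d}$. Then use (26) with $l=0$.

Each $s$ therefore contributes at most $Ch(R)s^{-2}e^{-cn/s^2}$. Summing over $s$,
$$0\le P(\tau=n')-\mathcal I(n')\le\big(C\epsilon^2+o(1)\big)h(R)/n.$$

Now let $n'/n\to1$. By part 1 and Theorem 2, the probabilities appearing in $\mathcal I(n')$ and $\mathcal I(n)$ differ by $o(h(R)R^{-d})$, uniformly in $k$ and $z$. By (26), $\mathcal I(n')-\mathcal I(n)=o(h(R)/n)$. Since $\epsilon$ is arbitrary,
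$$P(\tau=n')-P(\tau=n)=o\big(P(\tau>n)/n\big)\qquad\text{whenever }n'\ge n,\ n'/n\to1.\tag{27}$$

By regular variation, we can choose integers $l_n\to\infty$ with $l_n/n\to0$ so slowly that
$$P(n<\tau\le n+l_n)\sim\frac{p\,l_n}{2n}P(\tau>n).$$
Averaging (27) over $n<n'\le n+l_n$ proves part 3. ∎
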